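\documentclass[reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cH}{{\mathcal H}}
\newcommand{\E}{{\mathbb E}}
\renewcommand{\Pr}{{\mathbb P}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{The missing log via conditional moments}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Warnke determined the order of the logarithmic upper tail for edge counts in a large class of random induced subhypergraphs, which covers arithmetic progressions, Schur triples and additive quadruples in random sets of integers.
His upper bound gains a factor of $\log(1/p)$ over the classical methods, by means of a sparsification argument and the BK-inequality.
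We give a short proof of this bound, in its full weighted form.
It consists of one induction on conditional moments, followed by Markov's inequality.
As a second illustration, we recover Warnke's sub-Gaussian estimate for counts of strictly balanced subgraphs.
\end{abstract}

\section{Introduction}\label{sec:intro}
Many random variables in probabilistic combinatorics count the members of a set system that survive in a binomial random subset of density~$p$.
For such a variable~$X$ with mean~$\mu$, the lower tail is governed by Janson's inequality~\cite{Janson}, whereas the \emph{upper tail} $\Pr(X \ge (1+\eps)\mu)$ is notoriously harder to estimate~\cite{UT}.
The inductive methods of Kim and Vu~\cite{KimVu} and of Janson and Ruci\'nski~\cite{DL}, as well as the moment method of Janson, Oleszkiewicz and Ruci\'nski~\cite{JOR,JR}, typically give
\begin{equation}\label{eq:classical}
\Pr(X \ge (1+\eps)\mu) \le \exp\bigl(-c(\eps)\mu^{1/q}\bigr)
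\end{equation}
for some constant $q \ge 1$. In important examples the true exponent is larger by a factor of $\log(1/p)$.

This factor was recovered for triangles and cliques in random graphs by Chatterjee~\cite{Ch} and by DeMarco and Kahn~\cite{DK}.
Warnke recovered it for random induced subhypergraphs, first for $q=2$ in~\cite{AP} and then for general~$q$ in~\cite{W}.
The proof in~\cite{W} bounds codegrees iteratively with a Chernoff-type inequality from~\cite{AP}, reduces them further by deleting edges around maximal matchings of stars, and controls these matchings with the BK-inequality~\cite{BK,Reimer}.
For arithmetic progressions, Harel, Mousset and Samotij~\cite{HMS,HMS2} later found the leading constant, by combining high moments with an enumeration of the small sets that can cause a deviation.
Logarithmic gains for the top-order term in tail bounds for sparse chaoses were recently obtained by Dai, He, Wang and Zhu~\cite{DHWZ}.

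In this paper we show that the moment method alone yields the theorem of~\cite{W}, once its induction hypothesis is chosen suitably.
Our proof is self-contained, and it treats all values of~$p$ in the same way.

\subsection{The results}\label{sec:results}
Let $\cH$ be a hypergraph with $v(\cH)$ vertices and $e(\cH)$ edges, and let $\Delta_j(\cH)$ be the largest number of edges through a set of $j$ vertices.
Form the random set $V_p \subseteq V(\cH)$ by keeping each vertex independently with probability~$p$.
Given weights $(w_f)_{f \in \cH}$, we study
\begin{equation}\label{eq:X}
X = \sum_{f \in \cH:\, f \subseteq V_p} w_f \qquad \text{and} \qquad \mu = \E X .
\end{equation}
For unit weights the following result is Theorem~1 of~\cite{W}; the weighted form is from Section~6.1 there.

\begin{theorem}[Upper tail for random induced subhypergraphs]\label{thm:main}
For all integers $1 \le q < k$ and all $\gamma,D,a,L>0$ there is $c=c(k,\gamma,D,a,L)>0$ with the following property.
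If $\cH$ is $k$-uniform, with $v(\cH) \le N$, $e(\cH) \ge \gamma N^q$, $\Delta_q(\cH) \le D$ and all weights in $[a,L]$, then for all $p \in (0,1]$ and $\eps>0$ we have
\begin{equation}\label{eq:main}
\Pr(X \ge (1+\eps)\mu) \le \exp\Bigl(-c\min\{\eps^2,1\} \min\bigl\{\mu, \; \mu^{1/q}\log(e/p)\bigr\}\Bigr).
\end{equation}
\end{theorem}

Standard examples on the vertex set $\{1,\ldots,N\}$ are $k$-term arithmetic progressions ($q=2$), Schur triples ($k=3$, $q=2$) and additive quadruples ($k=4$, $q=3$).
For these, \eqref{eq:main} is sharp up to the constant in the exponent when $\eps$ is fixed and $1 \le (1+\eps)\mu \le e(\cH)$; see~\cite{AP,W}.

Our argument also gives Theorem~6 of~\cite{W}, which concerns the binomial random graph~$G_{n,p}$.
Recall that a graph~$H$ with $e_H \ge 1$ edges and $v_H$ vertices is \emph{strictly balanced} if $e_J/v_J < e_H/v_H$ for all $J \subsetneq H$ with $v_J \ge 1$.

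\begin{theorem}[Sub-Gaussian tail for subgraph counts]\label{thm:sg}
Let $X$ count the copies of a strictly balanced graph~$H$ in~$G_{n,p}$, and let $\mu=\E X$.
There are $n_0,c>0$, depending only on~$H$, such that
\[
\Pr(X \ge \mu+t) \le \exp\bigl(-ct^2/\Var X\bigr)
\]
for all $n \ge n_0$ and $0<t \le \mu \le (\log n)^{1+1/e_H}$.
\end{theorem}

The paper~\cite{W} also develops an abstract framework beyond~\eqref{eq:X}, with further consequences for subgraph counts. We do not treat these here.

\subsection{Sketch of the proof strategy}\label{sec:sketch}
We start from the moment method of~\cite{JOR,JR}. As in~\cite{HMS}, write $\E_U$ for the expectation conditional on $U \subseteq V_p$, and say that $U$ is \emph{planted}. For unit weights,
\[
\E_U X^{m+1} = \sum_{f \in \cH} p^{|f \setminus U|}\, \E_{U \cup f} X^m .
\]
Iterating this identity plants one edge per step. After $m$ steps the planted set may span order $m^q$ edges, so the method stops when $m$ has order~$\mu^{1/q}$. This gives~\eqref{eq:classical}.

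We make two changes. First, we let the bound grow with the planted set, and prove
\[
\E_U X^m \le \bigl((1+\delta)\mu\, e^{|U|/s}\bigr)^m \qquad \text{for all $U$,}
\]
where $\delta$ is small and $s$ has order~$\mu^{1/q}$.
Planting a vertex then costs a factor $z=e^{m/s}$, which amounts to replacing $p$ by~$zp$.
Since $q<k$, the edges that meet~$U$ can afford this even when $z$ is a small power of~$1/p$.
So $m$ may have order $s\log(1/p)$, and this is where the logarithm comes from.

The edges disjoint from~$U$ cannot afford the factor~$z$, because they carry the main term~$\mu$.
The second change is that we do not plant such an edge~$f$ on its own.
Instead we split $X$ into a part independent of~$f$ and the contribution of the edges that intersect~$f$.
This splitting is a classical device, familiar from the Chen--Stein method~\cite{Chen}, from Janson's inequality~\cite{Janson} and from~\cite{Ch}.
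It leaves us with planting pairs of overlapping edges, which are rare enough to pay for themselves.

\subsection{Guide to the sections}
Section~\ref{sec:core} contains the induction, and Section~\ref{sec:UT} turns it into a general upper tail inequality.
In Section~\ref{sec:appl} we check the assumption of that inequality in the settings of Theorems~\ref{thm:main} and~\ref{thm:sg}.

\section{Core argument}\label{sec:core}
\subsection{Setup}\label{sec:setup}
Let $\cH$ be a finite $k$-uniform hypergraph with weights $w_f \in [0,1]$, let $p \in (0,1]$, and define $X$ and $\mu$ by~\eqref{eq:X}. We assume $\mu>0$.
Writing $I_W$ for the indicator of the event $W \subseteq V_p$, we have $X=\sum_{f \in \cH} Y_f$ with $Y_f=w_fI_f$.
Our only \emph{assumption} is that the parameters $b \ge 1$ and $s>0$ satisfy
\begin{equation}\label{eq:A}\tag{A}
\sum_{f \in \cH:\, f \cap U \neq \emptyset} w_f\, (bp)^{|f \setminus U|} \le \mu\bigl(e^{|U|/s}-1\bigr) \qquad \text{for all $U \subseteq V(\cH)$.}
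\end{equation}
Informally, the edges meeting a planted set of size $o(s)$ contribute little, even after the density is raised from $p$ to~$bp$.

We shall use Bernoulli's inequality in the following two forms, valid for all $y \ge 1$:
\begin{equation}\label{eq:bern}
K(y-1) \le y^K-1 \quad \text{if $K \ge 1$,} \qquad\qquad y^{\theta}-1 \le \theta(y-1) \quad \text{if $0 \le \theta \le 1$.}
\end{equation}

\subsection{The conditional moment estimate}

\begin{lemma}[Conditional moments]\label{lem:moments}
Assume~\eqref{eq:A}. Given $\delta \in (0,1]$, set
\[
M = \frac{\delta}{4k}\min\{\mu, \; s\log b\} \qquad \text{and} \qquad \Lambda_U = (1+\delta)\mu\, e^{|U|/s}.
\]
Then $\E_U X^m \le \Lambda_U^m$ for all $U \subseteq V(\cH)$ and all integers $0 \le m \le M+1$.
\end{lemma}

\begin{proof}
We use induction on~$m$, for all $U$ simultaneously. The case $m=0$ is trivial.
For $m=1$, the edges disjoint from~$U$ contribute at most~$\mu$ to $\E_U X$, so \eqref{eq:A} and $b \ge 1$ give $\E_U X \le \mu e^{|U|/s} \le \Lambda_U$.

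Now let $1 \le m \le M$, assume the claim for all exponents up to~$m$, and fix~$U$.
Set $z=e^{m/s}$. By the definition of~$M$ we have $z^{4k} \le b^{\delta}$, and in particular $1 \le z \le b$.
For every vertex set~$W$ and every $0 \le i \le m$, the induction hypothesis for $U \cup W$ yields
\begin{equation}\label{eq:plant}
\E_U\bigl[I_W X^i\bigr] = p^{|W \setminus U|}\, \E_{U \cup W} X^i \le (zp)^{|W \setminus U|} \Lambda_U^i .
\end{equation}
We estimate $\E_U X^{m+1} = \sum_f \E_U[Y_fX^m]$ by distinguishing two kinds of edges.

\smallskip\noindent\emph{Edges meeting~$U$.}
Using~\eqref{eq:plant} with $W=f$, and then $z \le b$ and~\eqref{eq:A}, we obtain
\begin{equation}\label{eq:meet}
\sum_{f:\, f \cap U \neq \emptyset} \E_U[Y_fX^m] \le \mu\bigl(e^{|U|/s}-1\bigr)\Lambda_U^m .
\end{equation}

\smallskip\noindent\emph{Edges disjoint from~$U$.}
Write $g \sim f$ if $g$ and $f$ are distinct intersecting edges, and let $X_f$ be the sum of~$Y_g$ over all edges $g$ disjoint from~$f$.
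Then $X-X_f = Y_f+\sum_{g \sim f}Y_g$.
Since $X^m-X_f^m \le m(X-X_f)X^{m-1}$ and $Y_f^2 \le Y_f$, we have
\begin{equation}\label{eq:split}
Y_fX^m \le Y_fX_f^m + mY_fX^{m-1} + m\sum_{g \sim f} Y_fY_gX^{m-1}.
\end{equation}
We apply $\E_U$ and sum over all $f$ disjoint from~$U$. Call the three resulting sums $T_1$, $T_2$ and~$T_3$.

The variables $Y_f$ and $X_f$ depend on disjoint sets of vertices, so they are independent conditional on $U \subseteq V_p$. Moreover, $\E_U Y_f=w_fp^k$ and $X_f \le X$. Together with $m \le \delta\mu/4$ this gives
\begin{equation}\label{eq:T12}
T_1 \le \mu\, \E_U X^m \le \mu\Lambda_U^m \qquad \text{and} \qquad T_2 \le m\, \E_U X^m \le \tfrac{1}{4}\delta\mu\Lambda_U^m .
\end{equation}

For $T_3$ we use~\eqref{eq:plant} with $W=f \cup g$. As $f$ avoids~$U$, we have $|W \setminus U| = |g \setminus U|+|f \setminus g|$, and so
\[
T_3 \le \Lambda_U^{m-1} \sum_{g \in \cH} w_g(zp)^{|g \setminus U|} \cdot m\sum_{f \sim g} w_f(zp)^{|f \setminus g|} .
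\]
In the inner sum $|f \setminus g| \ge 1$, so that $(zp)^{|f \setminus g|} \le (z/b)(bp)^{|f \setminus g|}$.
Applying~\eqref{eq:A} to the set~$g$, and then~\eqref{eq:bern}, we infer
\[
m\sum_{f \sim g} w_f(zp)^{|f \setminus g|} \le \frac{z\mu}{b} \cdot m\bigl(e^{k/s}-1\bigr) \le \frac{z\mu}{b}\bigl(z^k-1\bigr).
\]
The remaining sum over~$g$ is at most $z^k\,\E_U X \le z^k\Lambda_U$. Using $z^{3k} \le b^{3\delta/4}$ and~\eqref{eq:bern}, it follows that
\begin{equation}\label{eq:T3}
T_3 \le \frac{z^{k+1}(z^k-1)}{b}\,\mu\Lambda_U^m \le \frac{z^{3k}-1}{b}\,\mu\Lambda_U^m \le \tfrac{3}{4}\delta\mu\Lambda_U^m .
\end{equation}

Adding \eqref{eq:meet}, \eqref{eq:T12} and~\eqref{eq:T3}, we conclude that
\[
\E_U X^{m+1} \le \bigl(\mu e^{|U|/s}+\delta\mu\bigr)\Lambda_U^m \le \Lambda_U^{m+1}. \qedhere
\]
\end{proof}

\section{Corollary: an upper tail inequality}\label{sec:UT}
The case $U=\emptyset$ of Lemma~\ref{lem:moments} gives the tail bound behind both applications.

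\begin{corollary}[General upper tail inequality]\label{cor:UT}
In the setup of Section~\ref{sec:setup}, assume~\eqref{eq:A}. Then for all $\eps>0$ we have
\[
\Pr(X \ge (1+\eps)\mu) \le \exp\Bigl(-\frac{\min\{\eps^2,1\}}{32k}\min\{\mu, \; s\log b\}\Bigr).
\]
\end{corollary}

\begin{proof}
Apply Lemma~\ref{lem:moments} with $\delta=\min\{\eps,1\}/2$, $U=\emptyset$ and $m=\lfloor M \rfloor+1$. By Markov's inequality,
\[
\Pr(X \ge (1+\eps)\mu) \le \frac{\E X^m}{((1+2\delta)\mu)^m} \le \Bigl(1-\frac{\delta}{1+2\delta}\Bigr)^m \le e^{-\delta M/2}. \qedhere
\]
\end{proof}

To verify~\eqref{eq:A} we shall group the edges $f$ according to $|f \cap U|$.
The resulting sums are handled by the following consequence of $\binom{u}{j} \le u^j/j!$ and~\eqref{eq:bern}: for all $K \ge 1$, $\sigma>0$ and integers $u \ge 0$,
\begin{equation}\label{eq:binom}
K\sum_{j \ge 1}\binom{u}{j}\sigma^{-j} \le K\bigl(e^{u/\sigma}-1\bigr) \le e^{Ku/\sigma}-1 .
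\end{equation}

\section{Applications}\label{sec:appl}
\subsection{Random induced subhypergraphs}
Here the assumption $q<k$ allows us to take $b$ to be a small power of~$1/p$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Dividing all weights by~$L$ changes the exponent in~\eqref{eq:main} only by a bounded factor, so we may assume $a \le L=1$.
We may also assume $\gamma \le 1 \le D$ and $\mu>0$. Set
\[
r=p^{1-1/k^2}, \qquad b=er/p, \qquad \sigma=\Bigl(\frac{\mu}{a\gamma}\Bigr)^{1/q}, \qquad K=\frac{e^kD}{a\gamma}.
\]
Note that $r \le 1 \le b$ and $K \ge 1$, and that $\mu \ge a\gamma N^qp^k$ gives $\sigma \ge Np^{k/q}$.

Let $1 \le j<q$. A set of $j$ vertices lies in at most $N^{q-j}$ sets of $q$ vertices, so $\Delta_j(\cH) \le DN^{q-j}$.
Since $k \ge q+1$, we also have
\[
(1-1/k^2)(k-j) \ge k-j-j/q \ge k(q-j)/q .
\]
Hence
\[
\Delta_j(\cH)\, r^{k-j} \le D\bigl(Np^{k/q}\bigr)^{q-j} \le D\sigma^{q-j}.
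\]
Now fix a set $U$ of $u$ vertices. At most $\binom{u}{j}\Delta_j(\cH)$ edges have exactly $j$ vertices in~$U$, and at most $\binom{u}{q}D$ edges have $q$ or more vertices in~$U$.
As $bp=er$ and $r \le 1$, the left side of~\eqref{eq:A} is at most
\[
e^k\sum_{f:\, f \cap U \neq \emptyset} r^{|f \setminus U|} \le e^kD\sum_{j=1}^{q}\binom{u}{j}\sigma^{q-j} = \mu K\sum_{j=1}^{q}\binom{u}{j}\sigma^{-j}.
\]
By~\eqref{eq:binom}, assumption~\eqref{eq:A} thus holds with $s=\sigma/K \ge \mu^{1/q}/K$.
Since $\log b \ge k^{-2}\log(e/p)$, Corollary~\ref{cor:UT} gives~\eqref{eq:main} with $c=1/(32k^3K)$.
\end{proof}

As in~\cite{W}, the result extends to random vertex sets of a given size.

\begin{remark}[Uniform model]\label{rem:uniform}
In Theorem~\ref{thm:main}, let $\tilde X$ be the total weight of the edges inside a uniformly random set of $\ell$ vertices, where $k \le \ell \le v(\cH)$. Set $p=\ell/v(\cH)$ and $\tilde\mu=\E\tilde X$.
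Then~\eqref{eq:main} holds for $\tilde X$ and~$\tilde\mu$, with a constant~$c$ that may also depend on~$\eps$.
\end{remark}

\begin{proof}
The random $\ell$-set contains a given set~$W$ with probability at most~$p^{|W|}$, so expanding the power shows that $\E\tilde X^m \le \E X^m$ for all~$m$.
We derived~\eqref{eq:main} from a bound on $\E X^m$ alone. Hence $\Pr(\tilde X \ge (1+\eps/2)\mu)$ is at most the right side of~\eqref{eq:main}, with $\eps/2$ in place of~$\eps$.
Since $(1-k/\ell)^k\mu \le \tilde\mu \le \mu$, this proves the claim for $\ell \ge \ell_0(\eps,k)$.
For smaller~$\ell$ we have $\tilde\mu \le L\ell_0^k$, and Markov's bound $1/(1+\eps)$ suffices.
\end{proof}

\subsection{Subgraph counts in random graphs}
Here strict balance allows us to take $b$ to be a small power of~$n$.

\begin{proof}[Proof of Theorem~\ref{thm:sg}]
Write $k=e_H$ and $v=v_H$, and let $n \ge \max\{v,3\}$. All constants below depend only on~$H$.
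Being strictly balanced, $H$ has no isolated vertices.
So $X$ has the form~\eqref{eq:X} with unit weights, where $\cH$ has vertex set $E(K_n)$ and its edges are the edge sets of the copies of~$H$. Note that $\mu=\Theta(n^vp^k)$.

Let $1 \le j<k$. If $j$ edges of~$K_n$ lie in some copy of~$H$, then they form a copy of a subgraph $J \subsetneq H$, and they lie in $O(n^{v-v_J})$ copies of~$H$.
Strict balance and integrality give $kv_J \ge jv+1$, that is, $v-v_J \le v(1-j/k)-1/k$.
For $b=n^{1/k^2}$ we have $b^{k-j} \le n^{1/k}$, so there is a constant $K \ge 1$ with
\[
\Delta_j(\cH)\,(bp)^{k-j} \le K\mu^{1-j/k}.
\]
This also holds for $j=k$, since $\Delta_k(\cH)=1$.
The left side of~\eqref{eq:A} is therefore at most $\mu K\sum_{j=1}^k\binom{|U|}{j}\mu^{-j/k}$, and by~\eqref{eq:binom} assumption~\eqref{eq:A} holds with $s=\mu^{1/k}/K$.

The hypothesis $\mu \le (\log n)^{1+1/k}$ implies $\mu \le \mu^{1/k}\log n$, so that $s\log b \ge \mu/(k^2K)$.
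Corollary~\ref{cor:UT} with $\eps=t/\mu \le 1$ now yields
\[
\Pr(X \ge \mu+t) \le \exp\Bigl(-\frac{t^2}{32k^3K\mu}\Bigr).
\]
Finally, the variables $Y_f$ have non-negative covariances and $p^k=O(\mu/n^v)=o(1)$. Hence $\Var X \ge (1-p^k)\mu \ge \mu/2$ for $n \ge n_0$, which completes the proof.
\end{proof}

\end{document}
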